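\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{{\large {\bf A SHORT PROOF OF THE APPROXIMATION THEOREM FOR $L^2$ THETA FUNCTIONS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}. Whitney forms, $L^2$ theta functions, spectral density functions, bottom of the spectrum.

\noindent{\bf AMS 2020 Subject Classification}. 58J35, 58J50 and 65N30.

\noindent{\bf Abstract}. Carey, Coulhon, Mathai and Phillips proved, under a decay assumption, that the combinatorial $L^2$ theta functions of a closed manifold converge to the analytic one uniformly up to infinite time, even after each is divided by the exponential coming from its own spectral gap. We give a short, self-contained proof. A single interpolation inequality compares the spectral density functions in both directions, and monotonicity turns pointwise convergence into uniform convergence. Neither the Dodziuk--Patodi estimates nor bounded cochain projections are used, and the decay assumption is weakened.

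\vspace{.2in}

\noindent{\Large {\bf Introduction}}

\medskip

Let $\widetilde M$ be the universal cover of a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq1$, with deck group $\Gamma$. Write $\Delta_j$ for the Laplacian on $L^2$ $j$-forms on $\widetilde M$, and $\lambda_{0,j}$ for the infimum of its non-zero spectrum. With $\tau$ the von Neumann trace, set
\[
\theta_j(t)=\tau(e^{-t\Delta_j})-\dim_\Gamma\ker\Delta_j ,
\]
\[
\beta_j(M,g)=\sup\{\beta: e^{\lambda_{0,j}t}\theta_j(t)=O(t^{-\beta})\mbox{ as }t\to\infty\}.
\]
A triangulation $K$ of $M$ lifts to $\widetilde M$, and the Whitney inner product on $\ell^2$ cochains determines a combinatorial Laplacian $\Delta_j^K$. Let $\lambda^K_{0,j}$ and $\theta_j^K$ be the corresponding quantities. The main theorem of Carey, Coulhon, Mathai and Phillips \cite[Theorem 4.1]{CCMP} says that if $\beta_j(M,g)>0$, then for every $t_0>0$
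\[
e^{\lambda^K_{0,j}t}\theta^K_j(t)\longrightarrow e^{\lambda_{0,j}t}\theta_j(t)\quad\mbox{uniformly on }[t_0,\infty)
\]
as the mesh $\eta$ of $K$ tends to zero, with fullness bounded below.

Their proof, the only one we know of, has two difficult parts. The first is a comparison of spectral density functions. It imports from Dodziuk and Patodi \cite{DP} an estimate of order $\eta|\log\eta|$ for the Hodge decomposition of a Whitney form \cite[Lemma 2.4]{CCMP}, together with a separate approximation theorem for smooth forms. The second is the uniformity in $t$, which is obtained by truncating the theta functions at both ends of the spectrum and estimating each error. On compact manifolds, the first part can now be treated with the smoothed cochain projections of finite element theory \cite{Ch,AFW,Li}; see \cite{Wa} for a recent application. That route requires building a mollifier which commutes with $d$, showing that the smoothed interpolant is uniformly close to the identity on Whitney forms, and inverting it there.

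We use only the ordinary Whitney interpolant. Section 1 fixes notation and states the textbook facts we assume. None of them is an estimate involving the mesh. In section 2 we bound the interpolation error of a form $u$ in terms of $(d+\delta)u$. This bound applies both to smooth forms and to the coexact parts of Whitney forms, so it gives both spectral comparisons. It also leads to a majorant valid on the whole spectrum, which reduces section 3 to dominated convergence. In section 4 uniformity follows from monotonicity in $t$, with no further estimate.

Several ideas are borrowed. Comparing spectral densities through the Whitney and de Rham maps is the method of \cite{E,CCMP}, and Lemma 1.1 is a form of the variational principle in \cite{GS}. The orthogonality argument in Lemma 2.3 is standard for edge elements in dimension three. There it is combined with an interpolation estimate for fields with discrete curl \cite{H}, and Lemma 2.2 takes the place of that estimate in all degrees and dimensions. As we recall it, the argument of \cite{DP} also rests on bounds for a singular kernel, and we do not claim that idea. Lemma 4.2 is the classical lemma of Dini and P\'olya \cite{P}. The monotonicity to which we apply it appears, for functions and for another purpose, in the appendix of \cite{CCMP}.

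\section{Preliminaries.}

\noindent{\bf Triangulations}. The standing assumptions are those of \cite{DP,CCMP}.

\medskip

{\em $K$ is a rectilinear subdivision of a fixed smooth triangulation $K_0$. Its mesh $\eta$ is the largest diameter of a simplex, and its fullness, the minimum of ${\rm vol}(T)/\eta^n$ over the $n$-simplices $T$, is at least a fixed $\Theta>0$.}

\medskip

We always take $\eta$ small. The letter $C$ denotes positive constants depending only on $(M,g)$, $K_0$ and $\Theta$. The letters $S$ and $T$ denote closed $n$-simplices of the lifted triangulations $\widetilde K_0$ and $\widetilde K$ respectively.

Extend the affine coordinates of each $S$ to a chart around $S$, equivariantly under $\Gamma$, and shrink these charts slightly. There are finitely many modulo $\Gamma$, so their Euclidean metrics are uniformly comparable with $g$. Near a simplex $T\subset S$ we work in the chart of $S$ and regard forms as vector-valued functions. There $T$ is a Euclidean simplex with volume at least $\eta^n/C$ and diameter less than $r$, where $r$ is a fixed multiple of $\eta$. Hence its barycentric coordinates have gradients at most $C/\eta$, and it contains a ball of radius $\eta/C$.

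Let $x_T$ be the barycentre of $T$ and $B_T$ the coordinate ball $B(x_T,3r)$. By comparing volumes,
\begin{equation}\label{overlap}
\begin{array}{l}
\mbox{each ball $B_T$ meets at most $C$ of the $n$-simplices, and}\\
\mbox{each $n$-simplex meets at most $C$ of the balls $B_T$.}
\end{array}
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm on $\widetilde M$, and also use the larger norm given by
\[
\|f\|_K^2=\sum_T{\rm vol}(T)\,\|f\|^2_{L^\infty(T)} .
\]
Since $K$ subdivides $K_0$, we have $\|f\|\leq\|f\|_K\leq\|f\|_{K_0}$.

\medskip

\noindent{\bf Whitney forms} \cite{W,Do}. For an oriented $j$-simplex $\sigma$ of $\widetilde K$ whose vertices have barycentric coordinates $\mu_0,\ldots,\mu_j$, put
\[
W\sigma=j!\sum_{i=0}^j(-1)^i\mu_i\,d\mu_0\wedge\cdots\wedge\widehat{d\mu_i}\wedge\cdots\wedge d\mu_j .
\]
The Whitney form of a cochain $a$ is $Wa=\sum a(\sigma)W\sigma$. The de Rham map $(Au)(\sigma)=\int_\sigma u$ is defined on continuous forms and on Whitney forms. If $d^K$ is the coboundary, then $AW=1$, $dW=Wd^K$ in the sense of distributions, and $Ad=d^KA$ on smooth forms. So the $\Gamma$-equivariant interpolant $\Pi=WA$ fixes Whitney forms and commutes with $d$ on smooth forms.

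Since $dW\sigma=(j+1)!\,d\mu_0\wedge\cdots\wedge d\mu_j$, the differential of a Whitney form has constant coefficients on each $T$. These differentials, together with the function $1$, are Whitney forms which span the constant forms on $T$. Also $|W\sigma|\leq C\eta^{-j}$, while $\sigma$ has $j$-volume at most $C\eta^j$. Therefore, for constant forms $c$ and continuous forms $w$ on $T$,
\begin{equation}\label{local}
\Pi c=c,\qquad \sup_T|\Pi w|\leq C\sup_T|w| .
\end{equation}

For fixed $K$ there are finitely many orbits of simplices, so $\|Wa\|$ is equivalent to the $\ell^2$ norm of $a$. We may thus identify the $\ell^2$ $j$-cochains, carrying the Whitney inner product $\langle Wa,Wb\rangle$, with the closed subspace $V^j$ of square integrable Whitney $j$-forms. The coboundary $d^K_j$ is then the restriction of $d$ to $V^j$, and $\Delta^K_j=(d^K_j)^*d^K_j+d^K_{j-1}(d^K_{j-1})^*$.

\medskip

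\noindent{\bf Elliptic theory}. Derivatives are taken in the sense of distributions, and $d_j$ is $d$ on $L^2$ $j$-forms with its maximal domain. The operator $D=d+\delta$ is elliptic of order one and essentially self-adjoint on compactly supported smooth forms \cite{Che}, and $D^2=\Delta$. We use three standard facts about it.

\medskip

(E1) {\em If $u,Du\in L^2$, then $u\in H^1$ and $\|u\|_{H^1}\leq C(\|u\|+\|Du\|)$.} This follows from the Weitzenb\"ock formula, the curvature being bounded.

(E2) {\em $\|f\|_{K_0}\leq C\|(1+\Delta)^nf\|$ for $f$ in the domain of $\Delta^n$.} This is the Sobolev inequality and the interior elliptic estimate in the chart of $S$, summed over $S$.

(E3) {\em In each chart $D$ has a parametrix. That is, if $w$ has compact support in the chart and $w,Dw\in L^2$, then almost everywhere in the chart
\[
w(x)=\int Q(x,y)Dw(y)\,dy+\int R(x,y)w(y)\,dy ,
\]
where $R$ is smooth and bounded, $Q$ is smooth off the diagonal, and $|Q(x,y)|\leq C|x-y|^{1-n}$.} See \cite[Chapter 7, \S\S2, 4]{T}. For $n=1$ this is variation of constants.

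\medskip

\noindent{\bf Spectral density functions} \cite{A,GS,Lu}. The dimension $\dim_\Gamma$ of Hilbert $\Gamma$-modules is additive and vanishes only on the zero module. If there is a bounded injective $\Gamma$-map $L\to L'$, then $\dim_\Gamma L\leq\dim_\Gamma L'$.

For a closed, densely defined $\Gamma$-operator $q$, let $L_\lambda(q)$ be the spectral subspace of $q^*q$ for $(0,\lambda]$. Its elements $x$ are orthogonal to $\ker q$ and satisfy $\|qx\|^2\leq\lambda\|x\|^2$. Put
\[
F_j(\lambda)=\dim_\Gamma L_\lambda(d_j),\qquad N_j=F_{j-1}+F_j\qquad(F_{-1}=0).
\]
By the Hodge decomposition and the polar decomposition of $d_{j-1}$, the number $N_j(\lambda)$ is the trace of the spectral projection of $\Delta_j$ for $(0,\lambda]$. Hence
\begin{equation}\label{bottom}
\lambda_{0,j}=\inf\{\lambda>0:N_j(\lambda)>0\},
\end{equation}
\begin{equation}\label{theta}
\theta_j(t)=\int_{(0,\infty)}e^{-t\lambda}\,dN_j(\lambda)=t\int_0^\infty e^{-t\lambda}N_j(\lambda)\,d\lambda .
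\end{equation}
The latter is finite for $t>0$, since the heat kernel is smooth and $M$ is compact. Replacing $d_j$ by $d_j^K$ defines $F^K_j$ and $N^K_j$, and the same formulas give $\lambda^K_{0,j}$ and $\theta^K_j$.

\begin{lemma}
Let $q,q'$ be closed, densely defined $\Gamma$-operators, and let $a,b,\lambda>0$. Suppose that a bounded $\Gamma$-map $J$ takes $L_\lambda(q)$ into the domain of $q'$, with
\[
{\rm dist}(Jx,\ker q')\geq a\|x\|,\qquad\|q'Jx\|\leq b\|qx\| .
\]
Then $\dim_\Gamma L_\lambda(q)\leq\dim_\Gamma L_{\lambda'}(q')$, where $\lambda'=(b/a)^2\lambda$.
\end{lemma}

\noindent{\bf Proof}: Suppose that $x\neq0$ and $Jx\perp L_{\lambda'}(q')$. The component $y$ of $Jx$ orthogonal to $\ker q'$ is non-zero and has its spectral measure in $(\lambda',\infty)$. Thus
\[
\|q'Jx\|^2>\lambda'\|y\|^2\geq b^2\lambda\|x\|^2\geq b^2\|qx\|^2,
\]
a contradiction. So $J$ followed by the projection onto $L_{\lambda'}(q')$ is injective. \eop

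\section{The Comparison of Spectral Functions}

This section contains all the estimates of the paper. Its result is the following.

\begin{proposition}
{\rm (1)} For all small $\eta$, we have $F^K_j(\lambda)\leq F_j(C\lambda)$ for every $\lambda>0$.

\noindent{\rm (2)} Given $\lambda>0$ and $\rho>1$, for all sufficiently small $\eta$ we have
\[
F_j(\lambda/\rho)\leq F^K_j(\lambda)\leq F_j(\rho\lambda).
\]
Consequently both statements also hold with $N$ in place of $F$.
\end{proposition}

We need two lemmas. The first is the interpolation inequality.

\begin{lemma}
Let $u$ be an $L^2$ $j$-form with $\|Du\|_K<\infty$. Then $u$ is continuous and
\[
\|u-\Pi u\|\leq C\eta\,(\|u\|+\|Du\|_K).
\]
In particular $\Pi u\in V^j$.
\end{lemma}

\noindent{\bf Proof}: By (E1), $u\in H^1$. Fix $T$, let the constant form $c$ be the mean of $u$ over $B=B_T$, and put $w=u-c$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $B(x_T,2r)$, with $0\leq\chi\leq1$ and $|d\chi|\leq C/\eta$. Applying (E3) to $\chi w$ gives, for almost every $x\in B(x_T,r)$,
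\[
w(x)=\int_BQ(x,y)\chi(y)Dw(y)\,dy+\int_B\Big(Q(x,y)[D,\chi](y)+R(x,y)\chi(y)\Big)w(y)\,dy .
\]
In the first integral $Dw$ is bounded, and $\int_B|x-y|^{1-n}dy\leq C\eta$. In the second, the matrix $[D,\chi](y)$ is $O(1/\eta)$ and vanishes for $|x-y|<r$, so the kernel is smooth and $O(\eta^{-n})$. Both integrals are therefore continuous in $x$. As $T\subset B(x_T,r)$, it follows that $u$ has a continuous representative and
\[
\sup_T|w|\leq C\eta\|Dw\|_{L^\infty(B)}+C\eta^{-n/2}\|w\|_{L^2(B)} .
\]
Now $|Dc|\leq C|c|\leq C\eta^{-n/2}\|u\|_{L^2(B)}$, and the Poincar\'e inequality on a Euclidean ball gives $\|w\|_{L^2(B)}\leq C\eta\|u\|_{H^1(B)}$. Since $u-\Pi u=w-\Pi w$ on $T$, we obtain from (\ref{local})
\[
\|u-\Pi u\|^2_{L^2(T)}\leq C\eta^n\sup_T|w|^2\leq C\eta^2\Big(\eta^n\|Du\|^2_{L^\infty(B)}+\|u\|^2_{H^1(B)}\Big).
\]
By (\ref{overlap}), the sum over $T$ is at most $C\eta^2(\|Du\|_K^2+\|u\|_{H^1}^2)$, and (E1) finishes the proof. \eop

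Let $P$ be the orthogonal projection of the $L^2$ $j$-forms onto $(\ker d_j)^\perp$.

\begin{lemma}
Let $v\in V^j$ be orthogonal to $\ker d^K_j$, and let $u=Pv$. Then
\[
\|v-u\|\leq C\eta\,(\|u\|+\|dv\|)\qquad\mbox{and}\qquad\|v\|\leq C\|u\| .
\]
\end{lemma}

\noindent{\bf Proof}: The form $v-u$ is closed, and $\delta u=0$ because $u$ is orthogonal to all closed $L^2$ forms. Hence $Du=dv$. This form is constant on each $T$, so $\|Du\|_K\leq C\|dv\|$. By Lemma 2.2, $u$ is continuous, $\Pi u\in V^j$, and
\begin{equation}\label{interp}
\|u-\Pi u\|\leq C\eta\,(\|u\|+\|dv\|).
\end{equation}

We claim that $z=v-\Pi u=WA(v-u)$ is closed. It suffices to show that $\int_{\partial\sigma}(v-u)=0$ for each $(j+1)$-dimensional face $\sigma$ of each $T$. Shrink $\sigma$ into the interior of $T$ by a homothety with centre $x_T$ and ratio $s<1$. Near the shrunken simplex, the mollifications of $v-u$ are smooth and closed, and converge uniformly to $v-u$. By Stokes' theorem, the integral of $v-u$ over its boundary is zero. Since $v-u$ is continuous on $T$, letting $s\to1$ proves the claim.

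Being a closed element of $V^j$, the form $z$ is orthogonal to both $v$ and $u$. Thus
\[
\|u-\Pi u\|^2=\|(u-v)+z\|^2=\|u-v\|^2+\|z\|^2 ,
\]
and (\ref{interp}) gives the first inequality.

The second follows from the first once we know that $\eta\|dv\|\leq C\|u\|$. Choose a smooth function $\varphi$ supported in the interior of $T$, with $\int\varphi\,dx=1$ and $|d\varphi|\leq C\eta^{-n-1}$. Integrating coefficient by coefficient, we find that the constant value of $dv=du$ on $T$ is
\[
\int\varphi\,du\;dx=-\int(d\varphi\wedge u)\;dx .
\]
Its size is at most $C\eta^{-1-n/2}\|u\|_{L^2(T)}$. Hence $\eta\|dv\|_{L^2(T)}\leq C\|u\|_{L^2(T)}$, and we square and sum over $T$. \eop

\noindent{\bf Proof of Proposition 2.1}: First apply Lemma 1.1 with $q=d^K_j$, $q'=d_j$, $J$ the inclusion and $b=1$. For $v\in L_\lambda(d^K_j)$ we have ${\rm dist}(v,\ker d_j)=\|Pv\|$. The second inequality of Lemma 2.3 allows $a=1/C$, which proves (1). The first allows $a=1-C\eta(1+\sqrt\lambda)$. This tends to $1$ as $\eta\to0$, which proves the upper bound in (2).

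For the lower bound, let $u\in L_{\lambda/\rho}(d_j)$. Both $u$ and $du=Du$ lie in the spectral subspace of $\Delta$ for $[0,\lambda]$, and in particular are smooth. If $f$ is either of them, (E2) gives
\[
\|Df\|_K\leq\|Df\|_{K_0}\leq C(1+\lambda)^{n+1}\|f\| .
\]
So by Lemma 2.2, $\|f-\Pi f\|\leq\varepsilon\|f\|$ with $\varepsilon=C(1+\lambda)^{n+1}\eta$. Since $u$ is orthogonal to $\ker d_j\supset\ker d_j^K$, we get
\[
{\rm dist}(\Pi u,\ker d_j^K)\geq(1-\varepsilon)\|u\|,\qquad\|d\Pi u\|=\|\Pi du\|\leq(1+\varepsilon)\|du\| .
\]
Apply Lemma 1.1 with $q=d_j$, $q'=d^K_j$ and $J=\Pi$, which has norm at most $1+\varepsilon$ on $L_{\lambda/\rho}(d_j)$. The lower bound follows once $\varepsilon<1$ and $(1+\varepsilon)^2/(1-\varepsilon)^2\leq\rho$. \eop

\begin{corollary}
$\lambda^K_{0,j}\to\lambda_{0,j}$ as $\eta\to0$.
\end{corollary}

\noindent{\bf Proof}: Use (\ref{bottom}) and Proposition 2.1(2), with $\rho$ close to $1$. If $\lambda>\lambda_{0,j}$, then $N^K_j(\lambda)\geq N_j(\lambda/\rho)>0$ for small $\eta$, so $\lambda^K_{0,j}\leq\lambda$. If $0<\lambda<\lambda_{0,j}$, then $N^K_j(\lambda)\leq N_j(\rho\lambda)=0$ for small $\eta$, so $\lambda^K_{0,j}\geq\lambda$. \eop

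\section{Pointwise Convergence of $L^2$ Theta Functions}

Because Proposition 2.1(1) holds for every $\lambda$, the large eigenvalues need no separate treatment.

\begin{proposition}
For all small $\eta$ and all $t>0$ we have $\theta_j^K(t)\leq\theta_j(t/C)$. For each $t>0$, $\theta^K_j(t)\to\theta_j(t)$ as $\eta\to0$.
\end{proposition}

\noindent{\bf Proof}: By Proposition 2.1(1), $te^{-t\lambda}N_j^K(\lambda)\leq te^{-t\lambda}N_j(C\lambda)$. By (\ref{theta}), the integrals of the two sides are $\theta_j^K(t)$ and $\theta_j(t/C)<\infty$. By Proposition 2.1(2), $N^K_j(\lambda)\to N_j(\lambda)$ at every continuity point of the monotone function $N_j$, hence almost everywhere. Now apply dominated convergence along any sequence of triangulations with $\eta\to0$. \eop

\section{The Approximation Theorem}

We can now prove \cite[Theorem 4.1]{CCMP}. The cases $\lambda_{0,j}>0$ and $\lambda_{0,j}=0$ are treated together.

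\begin{theorem}
Suppose that $\beta_j(M,g)>0$, or merely that $e^{\lambda_{0,j}t}\theta_j(t)\to0$ as $t\to\infty$. Then for every $t_0>0$,
\[
\lim_{\eta\to0}\;\sup_{t\geq t_0}\Big|e^{\lambda^K_{0,j}t}\theta^K_j(t)-e^{\lambda_{0,j}t}\theta_j(t)\Big|=0 .
\]
\end{theorem}

The remaining ingredient is elementary.

\begin{lemma}
Let $f^K\geq0$ be non-increasing functions on $[t_0,\infty)$. Suppose that they converge pointwise, as $\eta\to0$, to a continuous function $f$ which tends to $0$ at infinity. Then the convergence is uniform.
\end{lemma}

\noindent{\bf Proof}: Set $f(\infty)=f^K(\infty)=0$. Given $\varepsilon>0$, choose $t_0<t_1<\cdots<t_m=\infty$ with $f(t_i)-f(t_{i+1})\leq\varepsilon$. For $t_i\leq t\leq t_{i+1}$, monotonicity gives
\[
f^K(t_{i+1})-f(t_{i+1})-\varepsilon\;\leq\;f^K(t)-f(t)\;\leq\;f^K(t_i)-f(t_i)+\varepsilon .
\]
So $\sup|f^K-f|\leq\varepsilon+\max_i|f^K(t_i)-f(t_i)|$, and the maximum tends to zero. \eop

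\noindent{\bf Proof of Theorem 4.1}: The measure $dN_j^K$ is carried by $[\lambda^K_{0,j},\infty)$. Hence
\[
f^K(t)=e^{\lambda^K_{0,j}t}\theta^K_j(t)=\int e^{-t(\lambda-\lambda^K_{0,j})}\,dN^K_j(\lambda)
\]
is non-negative and non-increasing. By Corollary 2.4 and Proposition 3.1, it converges pointwise to $f(t)=e^{\lambda_{0,j}t}\theta_j(t)$. This function is continuous by (\ref{theta}), and tends to zero at infinity by hypothesis. Lemma 4.2 completes the proof. \eop

\noindent{\bf Remarks}. Theorems 7.1 and 7.3 of \cite{CCMP} follow as well. Lemma 4.2, applied to $\theta^K_j$ itself, shows that $\theta^K_j\to\theta_j$ uniformly on $[t_0,\infty)$ with no decay hypothesis. Next let $I$ be $(0,1)$ or $(1,\infty)$, and let $p$ be a real number with $\int_It^{p-1}\theta_j(t)\,dt<\infty$. Proposition 3.1 and dominated convergence give
\[
\int_It^{p-1}|\theta^K_j(t)-\theta_j(t)|\,dt\longrightarrow0 .
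\]
So the partial zeta functions over $(0,1)$ converge locally uniformly for $\Re s>n/2$. Those over $(1,\infty)$ converge locally uniformly for $\Re s<\alpha_j(M)$, where $\alpha_j(M)=\sup\{\alpha:\theta_j(t)=O(t^{-\alpha})\mbox{ as }t\to\infty\}$ is the Novikov--Shubin invariant.

\begin{thebibliography}{CCMP}

\bibitem[A]{A} M. F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, {\em Ast\'erisque} {\bf 32--33} (1976), 43--72.

\bibitem[AFW]{AFW} D. N. Arnold, R. S. Falk and R. Winther, Finite element exterior calculus: from Hodge theory to numerical stability, {\em Bull. Amer. Math. Soc.} {\bf 47} (2010), 281--354.

\bibitem[CCMP]{CCMP} A. L. Carey, T. Coulhon, V. Mathai and J. Phillips, Von Neumann spectra near the spectral gap, {\em Bull. Sci. Math.} {\bf 122} (1998), 203--242. Statement numbers refer to the arXiv version of October 1996.

\bibitem[Che]{Che} P. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, {\em J. Funct. Anal.} {\bf 12} (1973), 401--414.

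\bibitem[Chr]{Ch} S. H. Christiansen, Stability of Hodge decompositions in finite element spaces of differential forms in arbitrary dimension, {\em Numer. Math.} {\bf 107} (2007), 87--106.

\bibitem[Do]{Do} J. Dodziuk, Finite-difference approach to the Hodge theory of harmonic forms, {\em Amer. J. Math.} {\bf 98} (1976), 79--104.

\bibitem[DP]{DP} J. Dodziuk and V. K. Patodi, Riemannian structures and triangulations of manifolds, {\em J. Indian Math. Soc.} {\bf 40} (1976), 1--52.

\bibitem[E]{E} A. V. Efremov, Combinatorial and analytic Novikov--Shubin invariants, preprint, 1991.

\bibitem[GS]{GS} M. Gromov and M. A. Shubin, Von Neumann spectra near zero, {\em Geom. Funct. Anal.} {\bf 1} (1991), 375--404.

\bibitem[H]{H} R. Hiptmair, Finite elements in computational electromagnetism, {\em Acta Numerica} {\bf 11} (2002), 237--339.

\bibitem[Li]{Li} M. W. Licht, Smoothed projections over manifolds in finite element exterior calculus, arXiv:2310.14276.

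\bibitem[Lu]{Lu} W. L\"uck, {\em $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[P]{P} G. P\'olya, \"Uber den zentralen Grenzwertsatz der Wahrscheinlichkeitsrechnung und das Momentenproblem, {\em Math. Z.} {\bf 8} (1920), 171--181.

\bibitem[T]{T} M. E. Taylor, {\em Partial Differential Equations II}, Springer, 1996.

\bibitem[Wa]{Wa} T. A. Wasserman, Convergence of finite element exterior calculus for the Hodge--Dirac and Hodge--Laplace problems on closed Riemannian manifolds, arXiv:2611.12171.

\bibitem[Wh]{W} H. Whitney, {\em Geometric Integration Theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
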